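\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{prop}[The]{Proposition}
\newtheorem{lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[The]{Example}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Nots}[The]{Notations}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\textit{Proof.}\ }
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Least area through the centre of a convex body]{Least area of a minimal hypersurface through the centre of a symmetric convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

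\begin{abstract}
We compute the least area $A$ of a minimal hypersurface through the centre of an arbitrary symmetric convex body in $\R^n$: the number $A^{1/(n-1)}$ is given, up to a universal factor, by three elementary invariants of the norm. When the Dvoretzky dimension of the body tends to infinity, it is asymptotic to $\sqrt{2\pi e}$ divided by the Gaussian mean of the norm.
\end{abstract}

\maketitle

\section*{Introduction}

A $k$-dimensional minimal submanifold through the centre of a Euclidean ball has at least the area of an equatorial $k$-disc. For complex analytic hypersurfaces this goes back to Lelong \cite{Lel} (see also \cite[\S15]{Ch}), and in general it follows from the monotonicity formula \cite{Si}. The same problem for a point other than the centre was taken up in \cite{AO} and \cite{AHO}, and solved in \cite{BH}.

Less is known when the ball is replaced by another convex domain. For complex analytic sets, there are sharp bounds in the cube of $\C^2$ \cite{KR}, for curves in the cube of $\C^n$ \cite{Ro}, and in tube domains of $\C^2$ \cite{KWZ}; neighbourhoods of real convex sets are treated in \cite{Be}. Related inequalities have been proved for zero sets of odd maps \cite{AHK}, and for the Gaussian measure of tubes around zero sets of holomorphic maps \cite{Kl}.

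The linear problem, that of finding the smallest central section of a convex body, has a large literature, including the theorems of Vaaler \cite{V} and Meyer and Pajor \cite{MP}; see the survey \cite{NT}. Flat sections bound the least area of a minimal submanifold from above, and the inscribed ball bounds it from below. For a general body these two bounds are arbitrarily far apart, and we know of no better ones in the literature.

Here we find the order of the least area for every symmetric convex body, in every dimension proportional to that of the ambient space.

We need some notation. Let $K\subset\R^n$, $n\ge3$, be a bounded open convex set with $K=-K$. Write $\|\cdot\|$ for the norm with open unit ball $K$, and $|\cdot|$ for the Euclidean norm. For $2\le k\le n-1$, let $A_k(K)$ be the infimum of the areas of the smooth $k$-dimensional minimal submanifolds which are properly embedded in $K$ and contain $0$.

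Choose a unit vector $e_1$ of largest norm $\|\cdot\|$, put $H=e_1^\perp$, and choose a unit vector $e_2\in H$ of largest norm in $H$. If $E\subset\R^n$ is a subspace, let $G_E$ be a standard Gaussian vector in $E$, and $\ell(E)=\E\|G_E\|$. We set
\[
b_1=\|e_1\|,\qquad b_2=\|e_2\|,\qquad \ell=\ell(\R^n),\qquad \ell'=\ell(H).
\]
Thus $1/b_1$ and $1/b_2$ are the inradii of $K$ and $K\cap H$. Finally, let
\[
\Lambda_k=\frac{b_1^2}{k}+b_1b_2+\ell'^{\,2},\qquad d=\Bigl(\frac{\ell}{b_1}\Bigr)^2.
\]
The number $d\le n$ is the \textit{Dvoretzky dimension} of $K$ (\textit{cf.}\ \cite{MS}).\\

Our main result holds without any assumption on the shape or position of $K$.

\begin{The}\label{order}
There are universal constants $c,C>0$ such that
\begin{equation}\label{main}
\frac{c}{\sqrt{\Lambda_k}}\le A_k(K)^{1/k}\le \sqrt{\frac nk}\,\frac{C}{\sqrt{\Lambda_k}}.
\end{equation}
In particular, for hypersurfaces, $A_{n-1}(K)^{1/(n-1)}$ lies between two universal multiples of $(b_1^2/n+b_1b_2+\ell'^{\,2})^{-1/2}$.
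\end{The}

None of the three terms can be omitted (Example~\ref{ellipsoid}). When $d$ is large, we also find the constant.

\begin{The}\label{sharp}
There are universal constants $d_0,C$ such that, if $d_k=kd/n$ is at least $d_0$, then
\[
1-Cd_k^{-1/3}\le \frac{\ell\,A_k(K)^{1/k}}{\sqrt{2\pi e}}\le\sqrt{\frac nk}\,\bigl(1+Cd_k^{-1/3}\bigr).
\]
Hence $A_k(K)^{1/k}\sim\sqrt{2\pi e}/\ell$ whenever $d\to\infty$ and $k/n\to1$.
\end{The}

If the ellipsoid of maximal volume in $K$ is a ball, then $d\ge c\log n$, by the Dvoretzky--Rogers lemma \cite[Ch.~5]{MS}. So Theorem~\ref{sharp} gives the asymptotics of $A_{n-1}(K)^{1/(n-1)}$, uniformly over all symmetric bodies in John's position. In terms of $k$-th roots, the answer is the area of a flat $k$-disc of radius $\sqrt k/\ell$. For $k\sim n$, this is the radius of the almost round sections of $K$ in Milman's version of Dvoretzky's theorem.

The lower bounds in both theorems hold for stationary varifolds, with the area divided by the density at $0$. They therefore apply to complex analytic sets, for which the density is the multiplicity. We do not determine the order of $A_k(K)^{1/k}$ when $k=o(n)$, nor do we treat points other than the centre.\\

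For the lower bounds, we pair the Gaussian kernel on the submanifold with a subsolution of the backward heat equation supported in $K$. The use of this kernel is classical (\cite{CLY}, \cite{Hu}, and \cite{Ec} for versions with cut-off functions). The difficulty is to find subsolutions that work for all tangent planes at once and lose only a factor $C^k$. They are matched by two kinds of examples:
\begin{itemize}
\item the terms $b_1^2/k$ and $b_1b_2$ come from a catenoid whose neck passes through $0$ and whose axis is the thinnest direction of $K$;
\item the term $\ell'^{\,2}$ comes from a minimal graph with quadratic boundary values. We locate it by comparing the diffusion attached to the minimal surface equation with a Brownian motion.
\end{itemize}

Section~\ref{coordinates} collects elementary facts on the norm. In Section~\ref{reduction}, both theorems are reduced to four estimates, gathered in Proposition~\ref{four}. The heat flow inequality is established in Section~\ref{heat}. The four estimates are proved in Section~\ref{proofs}, except for a bound on an exit time, which is the subject of Section~\ref{exit}.

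The table below compares flat and minimal hypersurfaces through $0$ in two families of bodies. Its entries are $(n-1)$-th roots of least areas. The first line holds up to universal factors (Example~\ref{ellipsoid}). The second holds asymptotically, for fixed $1\le p<\infty$, with $m_p$ the $p$-th absolute moment of a standard Gaussian variable (see the Appendix).\\

\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|}
\hline
$K$ & flat & minimal\\
\hline
ellipsoid, $a_1\le\dots\le a_n$ & $\dfrac{(a_1\cdots a_{n-1})^{1/(n-1)}}{\sqrt n}$ & $\displaystyle\Bigl(\frac1{na_1^2}+\frac1{a_1a_2}+\sum_{i\ge2}\frac1{a_i^2}\Bigr)^{-1/2}$\\
\hline
unit ball of $\ell_p^n$ & $2\Gamma(1+1/p)\,(ep/n)^{1/p}$ & $\sqrt{2\pi e}\,(nm_p)^{-1/p}$\\
\hline
\end{tabular}
\end{center}
~\\

\textbf{Convention.} The letters $c$ and $C$ denote positive universal constants, whose values may change from line to line.

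\section{Adapted coordinates}\label{coordinates}

We complete $e_1,e_2$ to an orthonormal basis, and write $x=x_1e_1+x'$ with $x'\in H$. Let $\omega_k$ be the volume of the unit ball of $\R^k$. Since $\Gamma(s+1)\ge(s/e)^s$, we have
\begin{equation}\label{omega}
\omega_k\le(2\pi e/k)^{k/2}.
\end{equation}
We shall use two standard facts. First, the boundary of a convex subset of a ball of radius $R$ in $\R^k$ has area at most $k\omega_kR^{k-1}$. Second, if $F$ is an $L$-Lipschitz function of a standard Gaussian vector, then (\textit{cf.}\ \cite{Led})
\begin{equation}\label{gauss}
\operatorname{Var}F\le L^2,\qquad \PP(F\le\E F-s)\le e^{-s^2/2L^2}\quad(s>0).
\end{equation}

\begin{lem}\label{box}
For all $x\in\R^n$,
\[
b_1|x_1|\le\|x\|\le b_1|x_1|+\|x'\|,\qquad b_2|x_2|\le\|x'\|\le2\|x\|.
\]
\end{lem}

\pr The ball of radius $1/b_1$ is contained in $K$ and touches $\partial K$ at $\pm e_1/b_1$. A supporting hyperplane of $K$ at such a point also supports the ball, so $K\subset\{|x_1|<1/b_1\}$. This gives the first inequality, and the same argument in $H$ gives the third. The second is the triangle inequality, and $\|x'\|\le\|x\|+b_1|x_1|\le2\|x\|$.~$\square$

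\begin{lem}\label{average}
Let $F\subset\R^n$ be a subspace of dimension $N$, and $1\le m\le N$. There is a subspace $E\subset F$ of dimension $m$ such that $\ell(E)^2\ge\frac{m-1}{N}\,\ell(F)^2$.
\end{lem}

\pr Choose $E$ uniformly at random. The direction of $G_E$ is then uniform in $F$ and independent of $|G_E|$. Hence the mean of $\ell(E)$ is $\ell(F)\,\E|G_E|/\E|G_F|$. Now $\E|G_F|\le\sqrt N$, while $(\E|G_E|)^2\ge m-1$ by (\ref{gauss}).~$\square$

\begin{Rem}\label{monotone}
If $K\subset\widetilde K$, then $A_k(K)\le A_k(\widetilde K)$. If $E$ is a subspace of dimension greater than $k$, then $A_k(K)\le A_k(K\cap E)$. Both facts are clear from the definition.
\end{Rem}

\begin{Ex}\label{ellipsoid}
Let $K$ be an ellipsoid with semi-axes $a_1\le\dots\le a_n$. Then $b_1=1/a_1$ and $b_2=1/a_2$. By Lemma~\ref{box} we have $\ell'\ge b_2\sqrt{2/\pi}$, so (\ref{gauss}) shows that $\ell'^{\,2}$ is comparable to $\E\|G_H\|^2=\sum_{i\ge2}a_i^{-2}$. The smallest central hyperplane section has area $\omega_{n-1}a_1\cdots a_{n-1}$. Together with Theorem~\ref{order}, this gives the first line of the table.

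For a ball, the third term of $\Lambda_{n-1}$ dominates. Now take $a_1=1$, $a_2=L$, and $a_i\ge L\sqrt n$ for $i\ge3$. Then $\Lambda_{n-1}$ is comparable to $1/n+1/L$. The second term dominates if $1\ll L\ll n$, and the first one if $L\gg n$.
\end{Ex}

\section{Four estimates and proof of Theorems~\ref{order} and \ref{sharp}}\label{reduction}

In the next statement, $\Sigma$ is a stationary $k$-varifold in $K$, $\area\Sigma$ is its mass, and $\theta$ is its density at $0$ (\textit{cf.}\ \cite{Si}). A smooth properly embedded minimal submanifold through $0$ is such a varifold, with $\theta=1$.

\begin{prop}\label{four}~
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $\area\Sigma\ge\theta\,(c/\sqrt{\Lambda_k})^k$.
\item If $k\ge4$, then $\area\Sigma\ge\theta\,(\sqrt{2\pi e}/\ell)^k\,e^{-C\sqrt k\log k}$.
\item $A_k(K)^{1/k}\le C\,(b_1^2/k+b_1b_2)^{-1/2}$.
\item There is a universal constant $d_0\ge4$ such that, if $k=n-1$ and $d\ge d_0$, then $A_k(K)^{1/k}\le(1+Cd^{-1/3})\sqrt{2\pi e}/\ell$.
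\end{enumerate}
\end{prop}
These estimates are established in Section~\ref{proofs}.\\

\emph{Proof of Theorem~\ref{order}.} The lower bound is (a). For the upper bound, Lemma~\ref{average} provides a subspace $E'\subset H$ of dimension $k$ with
\[
\ell(E')^2\ge\frac{k-1}{n-1}\,\ell'^{\,2}\ge\frac{k}{2n}\,\ell'^{\,2}.
\]

Suppose first that $\ell(E')^2<d_0b_2^2$. Then $\ell'^{\,2}\le2d_0(n/k)\,b_1b_2$. Hence $\Lambda_k\le C(n/k)(b_1^2/k+b_1b_2)$, and (\ref{main}) follows from (c).

Suppose now that $\ell(E')^2\ge d_0b_2^2$. Let $E=\R e_1\oplus E'$, and let $\widetilde K\subset E$ be the unit ball of the norm $\frac12\max(b_2|x_1|,\|x'\|)$. It contains $K\cap E$, by Lemma~\ref{box}. Its inradius is $2/b_2$, and the Gaussian mean of its norm is at least $\ell(E')/2$, so its Dvoretzky dimension is at least $d_0$. By Remark~\ref{monotone} and (d),
\[
A_k(K)^{1/k}\le A_k(\widetilde K)^{1/k}\le\frac{C}{\ell(E')}\le\sqrt{\frac nk}\,\frac{C}{\ell'}.
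\]
Taking the smaller of this bound and (c) gives (\ref{main}).~$\square$\\

\emph{Proof of Theorem~\ref{sharp}.} We have $k\ge d_k\ge4$ and $k^{-1/2}\log k\le Cd_k^{-1/3}$, so the lower bound follows from (b). By Lemma~\ref{average}, there is a subspace $E$ of dimension $k+1$ with $\ell(E)^2\ge(k/n)\,\ell^2$. The inradius of $K\cap E$ is at least $1/b_1$, so its Dvoretzky dimension is at least $d_k$. It remains to apply (d) to $K\cap E$ and to use Remark~\ref{monotone}.~$\square$

\section{Heat flow on a minimal submanifold}\label{heat}

This section contains the inequality from which (a) and (b) will be derived.

\begin{Nots}
Let $P$ be an orthogonal projection of rank $k$ in $\R^n$. For a function $f(x,t)$, we set
\[
\Delta_Pf=\tr(P\,\nabla^2f),\qquad L_Pf=\partial_tf+\tfrac12\Delta_Pf.
\]
We call $f$ a \textit{subsolution} (resp.\ a \textit{supersolution}) if $L_Pf\ge0$ (resp.\ $L_Pf\le0$) for every such $P$. We also put
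\[
\rho(x,t)=(2\pi t)^{-k/2}e^{-|x|^2/2t}\qquad(x\in\R^n,\ t>0).
\]
\end{Nots}

For a function $\chi$ of class $C^2$ on $\R$, we have
\begin{equation}\label{chain}
L_P(\chi\circ f)=\chi'(f)\,L_Pf+\tfrac12\chi''(f)\,|P\nabla f|^2.
\end{equation}
Moreover, a direct computation gives
\begin{equation}\label{kernel}
\partial_t\rho-\tfrac12\Delta_P\rho=\frac{|x-Px|^2}{2t^2}\,\rho\ge0.
\end{equation}

\begin{prop}\label{pairing}
Let $\phi:K\times[0,T]\to[0,\infty)$ be continuous, and zero for $x$ outside a fixed compact subset of $K$. Assume that, for $t<T$, it is a subsolution of class $C^2$. Then
\[
\int_\Sigma\rho(x,T)\,\phi(x,T)\ge\theta\,\phi(0,0).
\]
\end{prop}

\pr Put $I(t)=\int_\Sigma\rho\phi$. In integrals over $\Sigma$, let $P$ be the projection onto the tangent plane. The vector field $\phi\nabla\rho-\rho\nabla\phi$ has compact support in $K$, and its divergence along $P$ is $\phi\Delta_P\rho-\rho\Delta_P\phi$. As $\Sigma$ is stationary, this divergence has integral zero. By (\ref{kernel}), for $0<t<T$,
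\[
I'(t)\ge\int_\Sigma\bigl(\tfrac12\phi\,\Delta_P\rho+\rho\,\partial_t\phi\bigr)=\int_\Sigma\rho\,L_P\phi\ge0.
\]
By the monotonicity formula, $\Sigma$ has mass at least $\theta\omega_ks^k$ in the ball of centre $0$ and radius $s$, for all small $s$. Since $\rho$ is a decreasing function of $|x|$ and has integral $1$ on $\R^k$, it follows that $\liminf_{t\to0}I(t)\ge\theta\phi(0,0)$. Finally, $I$ is continuous at $T$.~$\square$\\

Our subsolutions will be built from the following supersolutions.

\begin{lem}\label{super}
Let $F\subset\R^n$ be a subspace, and let $x_F$ denote the orthogonal projection of $x$ onto $F$. For $0\le t\le T$, put
\[
W_F(x,t)=\E\bigl\|x_F+\sqrt{T-t}\;G_F\bigr\|.
\]
Then $W_F$ is continuous, and is a smooth supersolution for $t<T$. It satisfies $W_F\ge\|x_F\|$ and $W_F(0,0)=\sqrt T\,\ell(F)$. Moreover, $|\nabla W_H|\le b_2$.
\end{lem}

\pr The function $W_F$ is convex in $x$ and solves $\partial_tW_F+\frac12\Delta W_F=0$. By convexity, $\Delta_PW_F\le\Delta W_F$, so it is a supersolution. The lower bound is Jensen's inequality. The gradient bound holds because $x\mapsto\|x'\|$ is $b_2$-Lipschitz.~$\square$

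\section{Proof of Proposition~\ref{four}}\label{proofs}

{\bf Proof of (a).} Let $a=\pi b_1$, and let $g(x_1)=-\log\cos(ax_1)$ for $|x_1|<1/(2b_1)$. This is the profile of the grim reaper curve; it satisfies $g\ge0$ and $g''=a^2+g'^2$. Put
\[
\eta=\max\Bigl(\frac{b_2}{b_1},\frac1k\Bigr),\qquad q=2+\frac1\eta,\qquad s=\frac{\eta a^2}{2}+\frac{b_2^2}{\eta},\qquad T=\frac1{64\Lambda_k}.
\]
Then $3\le q\le k+2$. Since $\eta b_1^2\le b_1b_2+b_1^2/k$ and $b_2^2/\eta\le b_1b_2$, we have $s\le(\pi^2/2+1)\Lambda_k\le6\Lambda_k$. Define
\[
y=W_H(x,t)+\eta\,g(x_1)+s(T-t),\qquad \phi=(1-2y)_+^q,
\]
and extend $\phi$ by $0$ where $|x_1|\ge1/(2b_1)$.

On the support of $\phi$ we have $\|x'\|\le1/2$ and $g(x_1)\le1/(2\eta)$. The second inequality keeps $b_1|x_1|$ below a constant smaller than $1/2$. By Lemma~\ref{box}, $\phi$ therefore vanishes outside a compact subset of $K$. It is of class $C^2$ for $t<T$, because $q\ge3$. Moreover $0\le\phi\le1$, and
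\[
y(0,0)=\sqrt T\,\ell'+sT\le\frac18+\frac6{64}<\frac14,
\]
so that $\phi(0,0)\ge2^{-k-2}$.

We claim that $\phi$ is a subsolution. It suffices to check this where $z=1-2y$ lies in $(0,1]$. There, (\ref{chain}) gives
\[
L_P\phi=2qz^{q-1}\Bigl(-L_Py+\frac{q-1}{z}\,|P\nabla y|^2\Bigr)\ge2qz^{q-1}\Bigl(-L_Py+\frac1\eta\,|P\nabla y|^2\Bigr).
\]
Write $\gamma=g'^2\,|Pe_1|^2$. By Lemma~\ref{super} and the inequality $|v+w|^2\ge\frac12|v|^2-|w|^2$,
\[
L_Py\le\frac\eta2\,(a^2+\gamma)-s,\qquad |P\nabla y|^2\ge\frac{\eta^2}{2}\,\gamma-b_2^2.
\]
The terms in $\gamma$ cancel, and we obtain
\[
-L_Py+\frac1\eta\,|P\nabla y|^2\ge s-\frac{\eta a^2}{2}-\frac{b_2^2}{\eta}=0.
\]
This proves the claim. Since $\rho(x,T)\le(2\pi T)^{-k/2}$, Proposition~\ref{pairing} yields
\[
\area\Sigma\ge\theta\,2^{-k-2}(2\pi T)^{k/2}\ge\theta\,(c/\sqrt{\Lambda_k})^k.\ \square
\]
\\

{\bf Proof of (b).} The bound $\rho\le(2\pi T)^{-k/2}$ would now lose a factor $e^{k/2}$. To avoid this, we choose $\phi$ so that $\phi(\cdot,T)$ vanishes on a ball of radius close to $\sqrt{kT}$. Put
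\[
m=\sqrt k,\qquad \eps=\frac1{3m},\qquad T=\frac{(1-1/m)^2}{\ell^2},\qquad S=(m+1)T,
\]
and let $Z(x,t)=(2\pi S)^{k/2}\rho(x,S-t)$. Then $Z(0,0)=1$, and $Z$ is a supersolution by (\ref{kernel}). Define
\[
\phi=(1-\eps-W_{\R^n}-\eps Z)_+^3.
\]
By Lemma~\ref{super} and (\ref{chain}), $\phi$ is a subsolution. It takes its values in $[0,1]$ and vanishes for $\|x\|\ge1-\eps$. Also $\phi(0,0)=(1/m-2\eps)^3=\eps^3$.

If $\phi(x,T)\ne0$, then $\eps Z(x,T)\le1$, that is,
\[
\eps\,(1+1/m)^{k/2}\,e^{-|x|^2/2mT}\le1.
\]
Raising this to the power $m$, and using $(1+1/m)^m\ge e^{1-1/2m}$, we find that at such a point
\[
\rho(x,T)\le(2\pi eT)^{-k/2}\,\eps^{-m}\,e^{m/4}.
\]
Proposition~\ref{pairing} now gives
\[
\area\Sigma\ge\theta\,\eps^{m+3}e^{-m/4}\,(1-1/m)^k\,(\sqrt{2\pi e}/\ell)^k.
\]
As $m\ge2$, we have $(1-1/m)^k\ge e^{-2m}$, and (b) follows.~$\square$\\

{\bf Proof of (c).} By Remark~\ref{monotone}, we may replace $\R^n$ by a subspace of dimension $k+1$ containing $e_1$ and $e_2$; this does not change $b_1$ or $b_2$. Put $h=1/b_1$, $w=2/b_2$ and $R=2kh$. Then $w\ge2h$, and $K\subset\{|x_1|<h,\ |x_2|<w\}$ by Lemma~\ref{box}.

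The hypersurface of revolution $\mathcal C=\{|x'-Re_2|=f(x_1)\}$ is minimal if
\[
ff''=(k-1)(1+f'^2).
\]
Take the solution with $f(0)=R$ and $f'(0)=0$, so that $0\in\mathcal C$. It satisfies $f\ge R$ and $1+f'^2=(f/R)^{2(k-1)}$. As long as $f\le R+h$, we therefore have $1+f'^2\le e$ and $f''\le e/(2h)$, hence $f(x_1)\le R+ex_1^2/(4h)$. Since $e<4$, the solution exists on $[-h,h]$, and on this interval
\[
f\le R+h,\qquad 1+f'^2\le e.
\]
In particular, $\mathcal C\cap K$ is properly embedded in $K$.

If $x\in\mathcal C\cap K$, then $|x'|\le R+f\le3R$, and
\[
|x'|^2=f^2-R^2+2Rx_2\le2Rh+h^2+2Rw\le4Rw.
\]
So $|x'|\le\varrho$, where $\varrho=\min(3R,2\sqrt{Rw})\ge h$. For fixed $x_1$, the slice of $\mathcal C\cap K$ thus lies in the boundary of a convex subset of a ball of radius $\varrho$. Its area is at most $k\omega_k\varrho^{k-1}$. Integrating over $x_1$, we get
\[
\area(\mathcal C\cap K)\le2h\sqrt e\,k\omega_k\varrho^{k-1}\le2\sqrt e\,k\omega_k\varrho^k.
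\]
We conclude by (\ref{omega}), since
\[
\frac{\varrho^2}{k}=\min\Bigl(\frac{36k}{b_1^2},\frac{16}{b_1b_2}\Bigr)\le\frac{72}{b_1^2/k+b_1b_2}.\ \square
\]

\begin{Nots}
From now on, $k=n-1$, $r=1/b_1$ and $\eps=d^{-1/3}$. Let $D\subset H$ be the orthogonal projection of $K$. We fix a smooth uniformly convex domain $\Omega\subset H$ which contains $\overline D$ and is contained in the open $\eps r$-neighbourhood of $D$. Note that $\Omega$ contains the ball of $H$ of centre $0$ and radius $r$.
\end{Nots}

\begin{prop}\label{exittime}
Let $\sigma:H\to\operatorname{End}(H)$ be a Lipschitz map such that $I-\sigma(x)$ has Hilbert--Schmidt norm at most $1$ for all $x$. Let $B$ be a standard Brownian motion in $H$, let $X$ solve $dX_t=\sigma(X_t)\,dB_t$ with $X_0=0$, and let $\tau$ be its exit time from $\Omega$. If $d$ exceeds a universal constant $d_0$, then
\[
\E\,\tau\le\frac{1+C\eps}{\ell^2}.
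\]
\end{prop}

We postpone its proof to Section~\ref{exit}.\\

{\bf Proof of (d).} On a smooth bounded domain whose boundary has non-negative mean curvature, the Dirichlet problem for the minimal surface equation with smooth boundary values has a solution which is smooth up to the boundary (\cite{JS}; see also \cite[Ch.~14]{GT}). So there is a function $u\in C^\infty(\overline\Omega)$ such that
\[
\dv\frac{\nabla u}{N}=0\ \text{ in }\Omega,\qquad u(x)=\frac{|x|^2}{\eps r}\ \text{ on }\partial\Omega,
\]
where $N=\sqrt{1+|\nabla u|^2}$. Extend $u$ to a smooth function on $H$ with compact support, and put
\[
\sigma=I-\frac{\nabla u\otimes\nabla u}{N(N+1)}.
\]
The matrix $\sigma$ is symmetric, with eigenvalues $1,\dots,1,1/N$. It therefore satisfies the hypotheses of Proposition~\ref{exittime}, and $\tr\sigma^2\le k$. Since $\sigma^2=I-N^{-2}\,\nabla u\otimes\nabla u$, the minimal surface equation reads $\tr(\sigma^2\nabla^2u)=0$.

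This has two consequences. First, $\tr(\sigma^2\nabla^2|x|^2)>0$, so the maximum principle gives
\begin{equation}\label{above}
|x|^2\le\eps r\,u(x)\qquad(x\in\overline\Omega).
\end{equation}
Second, by It\^o's formula, $u(X_{t\wedge\tau})$ is a bounded martingale. Hence
\[
\eps r\,u(0)=\E|X_\tau|^2=\E\int_0^\tau\tr\sigma^2(X_t)\,dt\le k\,\E\,\tau.
\]
Define $R>0$ by $R^2=\eps r\,(u(0)+r)$. Since $|X_\tau|\ge r$, we obtain from Proposition~\ref{exittime} that
\begin{equation}\label{radius}
r^2\le R^2\le(1+\eps)\,\E|X_\tau|^2\le(1+C\eps)\,\frac{k}{\ell^2}.
\end{equation}

Let $v=u-u(0)$, and let $\mathcal G$ be the graph $\{x+v(x)e_1\ |\ x\in\Omega\}$. It is minimal and contains $0$. As $D\subset\Omega$, the intersection $\mathcal G\cap K$ is properly embedded in $K$. By Lemma~\ref{box}, it lies over $U=\{x\in\Omega\ |\ |v(x)|<r\}$. By (\ref{above}), the larger set $\{x\in\overline\Omega\ |\ v(x)<r\}$ is contained in the ball $B_R\subset H$ of centre $0$ and radius $R$.

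To bound the area, multiply the equation by the Lipschitz function
\[
\zeta=r-\max\bigl(-r,\min(v,r)\bigr).
\]
This function takes its values in $[0,2r]$ and vanishes outside $B_R$. Its gradient is $-\nabla v$ on $U$, and is zero almost everywhere outside $U$. Integration by parts gives
\[
\int_U\frac{|\nabla v|^2}{N}=-\int_{\partial\Omega}\zeta\,\frac{\partial_\nu v}{N}\le2r\,\area(\partial\Omega\cap B_R)\le2r\,k\omega_kR^{k-1},
\]
where the last inequality holds because $\Omega\cap B_R$ is convex. Since $N\le1+|\nabla v|^2/N$ and $r\le R$, it follows that
\[
\area(\mathcal G\cap K)\le\int_UN\le(2k+1)\,\omega_kR^k.
\]
Finally, $d\le k+1$ implies $(2k+1)^{1/k}\le1+C\eps$. Estimate (d) now follows from (\ref{omega}) and (\ref{radius}).~$\square$

\section{Proof of Proposition~\ref{exittime}}\label{exit}

We take $d_0$ so large that $\eps\le1/6$ and $(1+1/\eps)\,e^{-1/8\eps}\le\eps$ for $d\ge d_0$. Put $t=(1+6\eps)^2/\ell^2$, so that
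\begin{equation}\label{small}
t/r^2\le4/d=4\eps^3.
\end{equation}
For $x\in\Omega$, let $X^x$ be the solution starting at $x$, and $\tau^x$ its exit time. We shall prove that
\begin{equation}\label{survive}
\PP(\tau^x>t)\le5\eps\qquad\text{for all }x\in\Omega.
\end{equation}
This is enough: the Markov property then gives $\PP(\tau>jt)\le(5\eps)^j$ for all integers $j\ge0$, hence $\E\,\tau\le t/(1-5\eps)$.

We first compare $X^x$ with Brownian motion. The difference $X^x_t-x-B_t$ equals $\int_0^t(\sigma(X^x_s)-I)\,dB_s$. By It\^o's isometry and the hypothesis on $\sigma$, the mean of its squared Euclidean norm is at most $t$, whatever the dimension. By Chebyshev's inequality and (\ref{small}),
\begin{equation}\label{coupling}
\PP\bigl(|X^x_t-x-B_t|\ge\eps r\bigr)\le\frac{t}{\eps^2r^2}\le4\eps.
\end{equation}

Assume now that $\tau^x>t$ and $|X^x_t-x-B_t|<\eps r$. Then $x+B_t$ is at distance less than $2\eps r$ from $D$. Recall that $\|\cdot\|\le|\cdot|/r$ and $K\subset\{|x_1|<r\}$. So there exists $a\in(-r,r)$ with $\|x+B_t+ae_1\|<1+2\eps$. Fix a set $\mathcal A\subset\R$ with at most $1+1/\eps$ elements, such that every point of $(-r,r)$ is within distance $\eps r$ of $\mathcal A$. Then
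\begin{equation}\label{net}
\|x+ae_1+B_t\|<1+3\eps\qquad\text{for some }a\in\mathcal A.
\end{equation}

It remains to bound the probability of (\ref{net}). Fix $a\in\mathcal A$ and put $z=x+ae_1$. We have $2\|B_t\|\le\|z+B_t\|+\|z-B_t\|$, and $B_t$ is symmetric, so
\[
\E\|z+B_t\|\ge\E\|B_t\|=\sqrt t\,\ell'.
\]
By Lemma~\ref{box}, $\ell'\ge\ell-b_1=(1-d^{-1/2})\,\ell\ge(1-\eps)\,\ell$. Therefore
\[
\E\|z+B_t\|\ge(1+6\eps)(1-\eps)\ge1+4\eps.
\]
As a function of the standard Gaussian vector $B_t/\sqrt t$, the variable $\|z+B_t\|$ is Lipschitz with constant $\sqrt t/r\le2\eps^{3/2}$. Hence (\ref{gauss}) gives
\[
\PP\bigl(\|z+B_t\|<1+3\eps\bigr)\le e^{-1/8\eps}.
\]
Summing over $\mathcal A$, we see that (\ref{net}) has probability at most $\eps$. Together with (\ref{coupling}), this proves (\ref{survive}).~$\square$

\appendix
\section*{Appendix.\ The unit ball of $\ell_p^n$}

We justify the second line of the table, and show that in high dimension flat sections are far from minimizing unless $p=2$. Fix $1\le p<\infty$, let $K$ be the unit ball of $\ell_p^n$, and let $n\to\infty$.

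We have $b_1=\max(1,n^{1/p-1/2})$, and $\ell\sim(nm_p)^{1/p}$ by the law of large numbers. So $d$ has the order of $\min(n,n^{2/p})$, which tends to infinity. Theorem~\ref{sharp} gives
\[
A_{n-1}(K)^{1/(n-1)}\sim\sqrt{2\pi e}\,(nm_p)^{-1/p}.
\]

Let $S$ be the area of a central hyperplane section, and $2h$ the width of $K$ in the normal direction. By Brunn's theorem, $S$ is the largest of the parallel sections. Moreover, $K$ contains two opposite cones of height $h$ based on this section. Hence $2hS/n\le\vol K\le2hS$. Since $n^{-1/2}\le h\le n^{1/2}$ and $\vol K=(2\Gamma(1+1/p))^n/\Gamma(1+n/p)$, we obtain, uniformly over all central hyperplanes,
\[
S^{1/(n-1)}\sim2\Gamma(1+1/p)\,(ep/n)^{1/p}.
\]
Thus $A_{n-1}(K)/S=(\lambda_p+o(1))^n$, where
\[
\lambda_p=\frac{\sqrt{2\pi e}}{2\Gamma(1+1/p)\,(epm_p)^{1/p}}.
\]

The logarithm of the numerator is the entropy of the standard Gaussian law. The logarithm of the denominator is the entropy of the law with density proportional to $\exp(-|s|^p/pm_p)$. This law is the unique one of maximal entropy among those whose $p$-th absolute moment is $m_p$. There are therefore two cases:
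\begin{itemize}
\item $p=2$. Then $\lambda_p=1$, in agreement with the monotonicity formula.
\item $p\ne2$. Then $\lambda_p<1$, and for large $n$ some smooth minimal hypersurface through $0$ is exponentially smaller than every central section. For the cross-polytope, $\lambda_1=\pi/(2\sqrt e)=0.952\ldots$
\end{itemize}

\end{document}
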